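\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\adj}{adj}
\newcommand{\vA}{\mathbf{A}}\newcommand{\vB}{\mathbf{B}}\newcommand{\vC}{\mathbf{C}}
\newcommand{\vD}{\mathbf{D}}\newcommand{\vE}{\mathbf{E}}\newcommand{\vF}{\mathbf{F}}
\newcommand{\vG}{\mathbf{G}}\newcommand{\vH}{\mathbf{H}}\newcommand{\vI}{\mathbf{I}}
\newcommand{\vL}{\mathbf{L}}\newcommand{\vP}{\mathbf{P}}\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vR}{\mathbf{R}}\newcommand{\vS}{\mathbf{S}}\newcommand{\vT}{\mathbf{T}}
\newcommand{\vU}{\mathbf{U}}\newcommand{\vV}{\mathbf{V}}\newcommand{\vW}{\mathbf{W}}
\newcommand{\vY}{\mathbf{Y}}\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vb}{\mathbf{b}}\newcommand{\vc}{\mathbf{c}}\newcommand{\vg}{\mathbf{g}}
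\newcommand{\vh}{\mathbf{h}}\newcommand{\vp}{\mathbf{p}}\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}

\begin{document}

\title{\textbf{A short proof of fast multiplication and inversion\\ for matrices with quasiseparable displacement}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix $\vA$ has low displacement rank if $\vL\vA-\vA\vR$ has low rank for given operators $\vL$ and $\vR$. De Sa, Gu, Puttagunta, R\'e and Rudra showed that for quasiseparable operators, both $\vA$ and $\vA^{-1}$ can be applied to a vector with a near-linear number of field operations. We give a simpler proof in two parts.
\begin{enumerate}
\item Multiplication follows from one polynomial identity for $\vA$ and one recursion on small matrices of truncated power series. No theory of matrix recurrences is needed.
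\item Inversion follows because two random Krylov matrices turn $\vA$ into a Toeplitz-like matrix. No submatrix or Schur complement of $\vA$ is formed.
\end{enumerate}
The proof works over every field and gives better bounds: all quasiseparable operators now attain the bounds that were known for triangular band operators. We also prove the same authors' theorem on recurrence width directly, with a solver that is faster by a logarithmic factor.
\end{abstract}

\section{Introduction}

A dense matrix $\vA\in\F^{N\times N}$ that is described by few parameters can often be applied to a vector in far fewer than $N^2$ operations, and so can its inverse. A standard description of this kind is the displacement equation~\cite{KKM}
\begin{equation}\label{eq:disp}
\vL\vA-\vA\vR=\vG\vH^T,\qquad \vG,\vH\in\F^{N\times r}.
\end{equation}
Shift and diagonal operators $\vL,\vR$ give the Toeplitz-like, Vandermonde-like and Cauchy-like matrices. Fast algorithms were later found for operators in Jordan form~\cite{OS} and in block companion form~\cite{BJMS}. The first main result of De Sa, Gu, Puttagunta, R\'e and Rudra~\cite{DGPRR} covers all of these. It only asks that $\vL$ and $\vR$ be \emph{$t$-quasiseparable}, meaning that every submatrix lying strictly on one side of the diagonal has rank at most $t$. In this paper,
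\begin{quote}
\emph{we derive this result from elementary linear algebra, polynomial arithmetic and the classical solver for Toeplitz-like systems.}
\end{quote}
Throughout, $\cM(N)$ is the cost of multiplying polynomials of degree $N$, and $t\times t$ matrices can be multiplied in $O(t^\omega)$ operations.

\paragraph{Displacement rank.} Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\F$ be any field, let $\vL,\vR\in\F^{N\times N}$ be $t$-quasiseparable, and suppose that~\eqref{eq:disp} has a unique solution $\vA$.
\begin{enumerate}
\item[(i)] After $O(t^\omega\cM(N)\log N)$ pre-processing operations, $\vA\vb$ and $\vA^T\vb$ can be computed for any $\vb$ in $O(rt^2\cM(N)\log N)$ operations.
\item[(ii)] Suppose that $\vA$ is invertible. After Las Vegas pre-processing with an expected number of
\[O\big(t^\omega\cM(N)\log N+r^2t^2\cM(N)\log^2N\big)\]
operations, $\vA^{-1}\vb$ and $\vA^{-T}\vb$ can be computed for any $\vb$ in $O(rt^2\cM(N)\log N)$ operations.
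\end{enumerate}
\end{thm}

This contains Theorem~1.2 of~\cite{DGPRR}, whose bounds are larger (Figure~\ref{fig:res}). It also contains their Theorem~1.1, which states the bounds above for triangular $t$-band operators. Closing the gap between those two theorems was left for future work in~\cite[Section~6.1]{DGPRR}. Randomness is used only in the pre-processing for the inverse, which is also randomized in~\cite{DGPRR} for general $\vA$.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
& \cite{DGPRR} & This paper\\
\hline
Quasiseparable: $\vA\vb$ & $rt^\omega\log^2N+rt^2\log^3N$ & $t^\omega\log N+rt^2\log N$\\
Quasiseparable: pre-processing for $\vA^{-1}$ & $s^2(t^\omega\log^3N+t^2\log^4N)$ & $t^\omega\log N+r^2t^2\log^2N$\\
Width $t$: $\vA^{-1}\vb$ after pre-processing & $t^2\log^2N$ & $t^2\log N$\\
\hline
\end{tabular}
\caption{Operation counts in units of $\cM(N)$, with $s=r+t\log N$. The first row includes pre-processing.}
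\label{fig:res}
\end{figure}

\paragraph{Recurrence width.} The second main result of~\cite{DGPRR} extends fast orthogonal polynomial transforms~\cite{DHR,BSS} to longer recurrences.

\begin{defn}\label{defn:width}
Let $a_i(X)=\sum_j\vA[i,j]X^j$. The matrix $\vA\in\F^{N\times N}$ has \emph{recurrence width} $t$ if $\deg a_i\le i$ for $i<t$, and $a_i=\sum_{j=1}^tg_{i,j}a_{i-j}$ for $i\ge t$, where $g_{i,j}\in\F[X]$ has degree at most $j$.
\end{defn}

\begin{thm}\label{thm:width}
Let $\vA$ have recurrence width $t$ and be given by $a_0,\dots,a_{t-1}$ and the $g_{i,j}$. After $O(t^\omega\cM(N)\log N)$ pre-processing operations, $\vA$ and $\vA^T$ can be applied to any vector in $O(t^2\cM(N)\log N)$ operations. So can $\vA^{-1}$ and $\vA^{-T}$, if they exist.
\end{thm}

This contains Theorem~1.5 of~\cite{DGPRR}. The more general matrix recurrences of their Section~5 are neither needed nor reproved here.

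\paragraph{Paper organization.} Section~\ref{sec:overview} explains where the proof becomes shorter, and Section~\ref{sec:prelim} fixes the setting. Sections~\ref{sec:core}--\ref{sec:inverse} prove Theorem~\ref{thm:main}. Section~\ref{sec:width} is independent of them and proves Theorem~\ref{thm:width}. Appendix~\ref{sec:related} records the origins of the ideas and the standard facts that we use.

\section{Technical Overview}\label{sec:overview}

\paragraph{Multiplication.} In~\cite{DGPRR}, equation~\eqref{eq:disp} is read as a recurrence on the rows of $\vA$. A structure lemma and a decomposition into Krylov matrices then reduce multiplication to resolvents of $\vL$ and $\vR$. We instead multiply~\eqref{eq:disp} by two adjugate matrices and read off $\vA$ as one coefficient (Lemma~\ref{lmm:formula}).

For the resolvents we keep the idea of~\cite{DGPRR}: split the operator in half and apply the Woodbury identity. Two changes reduce this to a single formula. First, an interval of indices interacts with its whole complement through only $2t$ dimensions, so the matrices in the recursion need not grow with the depth. Second, the result for an interval of length $n$ is a polynomial of degree at most $n$, so it can be computed modulo $X^{n+1}$. In that ring the matrix to be inverted has constant term $\vI$, and no pivoting or arithmetic with rational functions is needed. The same formula handles band operators, so they require no separate algorithm.

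\paragraph{Inversion.} The inversion algorithm sketched in~\cite[Section~7.2]{DGPRR} recurses on blocks and Schur complements of $\vA$, and maintains and compresses their generators. Such a recursion needs invertible leading blocks. It also needs diagonal blocks of $\vL$ and $\vR$ to have no common eigenvalue. Neither condition follows from the hypotheses.

We leave $\vA$ in one piece. Multiplying it by Krylov matrices of $\vL$ and $\vR$ turns both operators into shifts. If $\vA$ is invertible, then $\vL$ and $\vR$ have at most $r$ invariant factors each, so $2r$ random Krylov sequences span the whole space. One call to the Toeplitz-like solver then yields $\vA^{-1}$.

\section{Problem Definition}\label{sec:prelim}

\subsection{Notation}

Indices start at $0$. We write $\vR[J,J']$ for a submatrix, $\vb_J$ for a subvector, $J^c$ for the complement of $J$, and $\oplus$ for a block diagonal sum. The shift matrix $\vS$ has ones just below the diagonal. The characteristic polynomial of $\vR$ is $c_\vR=\det(X\vI-\vR)$, and $\adj$ denotes the adjugate. We assume $1\le r,t\le N$. As in~\cite{DGPRR}, we count operations in $\F$, and $\cM(n)$ is $n\log n$ or $n\log n\log\log n$ up to a constant. Facts (F1)--(F3) are listed in Appendix~\ref{sec:known}.

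\subsection{Our Problem}

Halve the interval $[0,N)$ repeatedly, as evenly as possible, until single indices remain. This gives a binary tree of depth $O(\log N)$. The children of a node $J$ are $J_1$ and $J_2$, and a subscript $1$ or $2$ stands for $J_1$ or $J_2$.

A $t$-quasiseparable matrix $\vR$ is given by its diagonal and by factorizations, of inner dimension at most $t$, of the blocks $\vR[J_1,J_2]$ and $\vR[J_2,J_1]$ at each inner node. The input model of~\cite[Section~6.1]{DGPRR} supplies these. For a band matrix they are read off from the entries. The matrix $\vA$ is given by $\vL,\vR,\vG,\vH$.

Since $\vA$ is unique, $c_\vL$ and $c_\vR$ are coprime. Indeed, if $\vL\vu=\lambda\vu$ and $\vv^T\vR=\lambda\vv^T$ with $\vu,\vv\ne0$ over the algebraic closure, then the linear map $\vA\mapsto\vL\vA-\vA\vR$ sends $\vu\vv^T$ to zero and is singular.

\section{Core Algorithm}\label{sec:core}

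Fix a $t$-quasiseparable $\vR$. Our goal is to compute $\det(\vI-X\vR)$ and $\vb^T\adj(\vI-X\vR)\vc$.

For a node $J$, let the columns of $\vU_J$ be a basis of the column space of $\vR[J,J^c]$. Let the columns of $\vV_J$ be a basis of the column space of $\vR[J^c,J]^T$. Each of these submatrices consists of one block on each side of the diagonal. Hence $\vU_J$ and $\vV_J$ have at most $2t$ columns. At the root they have none.

\begin{lmm}\label{lmm:bases}
Let $J$ be an inner node, and put $\vU=\vU_1\oplus\vU_2$ and $\vV=\vV_1\oplus\vV_2$. There are matrices $\vY,\vZ,\vC$ over $\F$, with at most $4t$ rows and columns, such that
\[
\vU_J=\vU\vY,\qquad \vV_J=\vV\vZ,\qquad \vR[J,J]=\big(\vR[J_1,J_1]\oplus\vR[J_2,J_2]\big)+\vU\vC\vV^T.
\]
They can be found for all nodes in $O(t^2N\log N)$ operations.
\end{lmm}

\begin{proof}
Since $J_1^c=J_2\cup J^c$, the column space of $\vU_1$ is the sum of those of $\vR[J_1,J_2]$ and $\vU_J[J_1,:]$. The analogous statements hold for $\vU_2,\vV_1,\vV_2$. This gives $\vY$ and $\vZ$. It also shows that the columns of $\vR[J_1,J_2]$ lie in the span of $\vU_1$ and its rows lie in the span of $\vV_2$. So this block has the form $\vU_1\vC_{12}\vV_2^T$. Treating $\vR[J_2,J_1]$ in the same way gives $\vC$.

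This description computes everything from the root down. At $J$ it requires $O(1)$ Gaussian eliminations and products on matrices with at most $|J|$ rows and $O(t)$ columns, which cost $O(t^2|J|)$.
\end{proof}

The matrix $\vD_J=\vI-X\vR[J,J]$ is invertible over the power series ring $\F[[X]]$. We summarize the node $J$ by
\[
d_J=\det\vD_J,\qquad
\Phi_J=\begin{bmatrix}\vF_J&\vq_J\\ \vp_J&s_J\end{bmatrix}
=\begin{bmatrix}\vV_J&\vb_J\end{bmatrix}^T\vD_J^{-1}\begin{bmatrix}\vU_J&\vc_J\end{bmatrix}.
\]

\begin{lmm}\label{lmm:merge}
At an inner node $J$, put $\vF=\vF_1\oplus\vF_2$, $\vp=[\vp_1\ \vp_2]$, $\vq=\left[\begin{smallmatrix}\vq_1\\ \vq_2\end{smallmatrix}\right]$ and $\vW=X\vC(\vI-X\vF\vC)^{-1}$. Then $d_J=d_1d_2\det(\vI-X\vF\vC)$ and
\[
\Phi_J=(\vZ\oplus1)^T\left(\begin{bmatrix}\vF&\vq\\ \vp&s_1+s_2\end{bmatrix}
+\begin{bmatrix}\vF\\ \vp\end{bmatrix}\vW\begin{bmatrix}\vF&\vq\end{bmatrix}\right)(\vY\oplus1).
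\]
\end{lmm}

\begin{proof}
Let $\vD=\vD_1\oplus\vD_2$. Then $\vD_J=\vD-X\vU\vC\vV^T$ and $\vF=\vV^T\vD^{-1}\vU$. The Woodbury identity and its determinant form give
\[
\vD_J^{-1}=\vD^{-1}+\vD^{-1}\vU\vW\vV^T\vD^{-1},\qquad \det\vD_J=\det\vD\cdot\det(\vI-X\vF\vC).
\]
Multiply the first equation by $[\vV\vZ\ \ \vb_J]^T$ on the left and by $[\vU\vY\ \ \vc_J]$ on the right.
\end{proof}

\begin{thm}\label{thm:core}
After $O(t^\omega\cM(N)\log N)$ pre-processing operations, which yield $\det(\vI-X\vR)$, the polynomial $\vb^T\adj(\vI-X\vR)\vc$ can be computed for any $\vb,\vc$ in $O(t^2\cM(N)\log N)$ operations. When one of $\vb,\vc$ is fixed, the computation is a linear circuit in the other.
\end{thm}

\begin{proof}
We compute $d_J$ and $d_J\Phi_J$ from the leaves up. By Cramer's rule their entries are polynomials of degree at most $|J|$, and $d_J(0)=1$. A leaf costs $O(1)$ operations.

At an inner node $J$, work in the ring $\F[X]/(X^{|J|+1})$. Divide by the units $d_1,d_2$ to recover $\Phi_1,\Phi_2$, apply Lemma~\ref{lmm:merge}, and multiply by $d_J$. By the degree bound, the result is exact. Each ring operation costs $O(\cM(|J|))$ by (F1).

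The quantities $\vF,\vW,\vF_J,d_J$ do not depend on $\vb$ or $\vc$, so they belong to the pre-processing. They take $O(t^\omega)$ ring operations by (F2), because $\vI-X\vF\vC\equiv\vI\pmod X$. The last row and column of $\Phi_J$ need only matrix-vector products, hence $O(t^2)$ ring operations. These are linear in $\vb$ when $\vc$ is fixed, and vice versa.

The sum of $\cM(|J|)$ over one level is $O(\cM(N))$, which gives both bounds. At the root, $d_Js_J$ is the desired polynomial.
\end{proof}

\begin{cor}\label{cor:core}
The same bounds hold for
\begin{enumerate}
\item[(a)] computing $c_\vR$ and $\vb^T\adj(X\vI-\vR)\vc$, again by a linear circuit in either vector;
\item[(b)] applying a Krylov matrix $[\vc,\vR\vc,\dots,\vR^{m-1}\vc]$ with $m\le N$, or its transpose, to a vector.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), reverse the coefficient lists in Theorem~\ref{thm:core}, of lengths $N+1$ and $N$. For (b), the transpose maps $\vb$ to the first $m$ coefficients of $\sum_j(\vb^T\vR^j\vc)X^j=\vb^T\adj(\vI-X\vR)\vc/\det(\vI-X\vR)$. This is a linear circuit in $\vb$, and (F3) gives the other product.
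\end{proof}

\section{Displacement Rank}\label{sec:disp}

Let $\varphi$ be the inverse of $c_\vR$ modulo $c_\vL$. For a polynomial $f$, let $\tau(f)$ be the coefficient of $X^{N-1}$ in the remainder of $f$ modulo $c_\vL$. We apply $\tau$ to matrices entry by entry.

\begin{lmm}\label{lmm:formula}
$\vA=\tau\big(\varphi\cdot\adj(X\vI-\vL)\,\vG\vH^T\adj(X\vI-\vR)\big)$.
\end{lmm}

\begin{proof}
Equation~\eqref{eq:disp} says that $\vG\vH^T=\vA(X\vI-\vR)-(X\vI-\vL)\vA$. Multiplying by the two adjugates gives
\[
\adj(X\vI-\vL)\,\vG\vH^T\adj(X\vI-\vR)\equiv c_\vR\adj(X\vI-\vL)\,\vA\pmod{c_\vL}.
\]
Multiply by $\varphi$, and note that $\adj(X\vI-\vL)$ has degree $N-1$ and leading coefficient $\vI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Pre-process $\vL$ and $\vR$, and compute $\varphi$ by (F1). Let $\vg_k$ and $\vh_k$ be the columns of $\vG$ and $\vH$. By Lemma~\ref{lmm:formula},
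\[
\vy^T\vA\vb=\tau\Big(\varphi\sum_{k=0}^{r-1}\big(\vy^T\adj(X\vI-\vL)\vg_k\big)\big(\vh_k^T\adj(X\vI-\vR)\vb\big)\Big).
\]
Given $\vb$, compute the $r$ factors that involve it by Corollary~\ref{cor:core}(a). The right side is then a linear circuit in $\vy$ of size $O(rt^2\cM(N)\log N)$. By (F3), its transpose on input $1$ outputs $\vA\vb$. Fixing $\vy$ instead gives $\vA^T\vy$.
\end{proof}

\section{Inverses of Matrices of Low Displacement Rank}\label{sec:inverse}

We use the classical solver for Toeplitz-like matrices, in Kaltofen's version, which allows singular input. A \emph{batch of size $n$} is a set of polynomial multiplications of total degree $O(n)$, together with $O(n)$ scalar operations. It costs $O(\cM(n))$.

\begin{thm}[\cite{Morf,BA,K94}; see also {\cite[Sections~5.5--5.7]{Pan}}]\label{thm:toeplitz}
Let $\vT\in\F^{n\times n}$ be given by a factorization of $\vT-\vS\vT\vS^T$ of inner dimension $\alpha=O(n)$. There is a randomized algorithm, sampling from any sufficiently large set of $n^{O(1)}$ field elements, that performs $O(\alpha^2\log n)$ batches of size $n$. With probability at least $1/2$ it returns a representation of a matrix $\vT^-$ with $\vT\vT^-\vT=\vT$. Both $\vT^-$ and its transpose can be applied to a vector in $O(\alpha)$ batches.
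\end{thm}

Concretely, the algorithm draws invertible triangular Toeplitz matrices $\vE_1,\vE_2$ and inverts the leading block $\vB$ of $\vE_1\vT\vE_2$ whose order is the rank of $\vT$. Then $\vT^-=\vE_2(\vB^{-1}\oplus\mathbf{0})\vE_1$.

\subsection{Reduction to a Toeplitz-like matrix}

Let $\vA$ be invertible. Put $m=\lceil N/r\rceil$ and $n=2rm\le4N$. Draw vectors $\vu_k,\vv_k\in\F^N$ for $0\le k<2r$, with independent uniform entries from a finite set $\Sigma\subseteq\F$. Define $\vP\in\F^{n\times N}$, $\vQ\in\F^{N\times n}$ and $\vT\in\F^{n\times n}$ by
\[
\vP[km+j,:]=\vu_k^T\vL^j,\qquad \vQ[:,km+j]=\vR^{m-1-j}\vv_k\qquad(0\le j<m),\qquad \vT=\vP\vA\vQ.
\]
We pre-process $\vL^T$ along with $\vL$ and $\vR$. By Corollary~\ref{cor:core}(b) and Theorem~\ref{thm:main}(i), each of $\vP,\vQ,\vT$ and their transposes can then be applied in $O(rt^2\cM(N)\log N)$ operations.

\begin{lmm}\label{lmm:rank}
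With probability at least $1-2N/|\Sigma|$, both $\vP$ and $\vQ$ have rank $N$.
\end{lmm}

\begin{proof}
Let $\lambda$ be an eigenvalue of $\vR$ in the algebraic closure. Then $\vL-\lambda\vI$ is invertible, so
\[\vA(\vR-\lambda\vI)=(\vL-\lambda\vI)\vA-\vG\vH^T\]
has rank at least $N-r$. Thus every eigenspace of $\vR$ has dimension at most $r$. By the rational canonical form, $\F^N$ is a direct sum of at most $r$ subspaces that are cyclic for $\vR$.

A cyclic subspace of dimension $d$ with generator $\vz$ is spanned by the $\lceil d/m\rceil$ Krylov sequences of length $m$ that start at $\vz,\vR^m\vz,\vR^{2m}\vz,\dots$. In total this uses at most $N/m+r\le2r$ sequences. So some choice of the $\vv_k$ gives $\vQ$ rank $N$. Hence some $N\times N$ minor of $\vQ$ is a nonzero polynomial of degree $N$ in the entries of the $\vv_k$. By the Schwartz--Zippel lemma it vanishes with probability at most $N/|\Sigma|$. The same argument with $\vL^T$ handles $\vP$.
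\end{proof}

\begin{lmm}\label{lmm:toeplitz}
A factorization of $\vT-\vS\vT\vS^T$ of inner dimension $5r$ can be found in $O(r^2t^2\cM(N)\log N)$ operations.
\end{lmm}

\begin{proof}
If neither $i$ nor $j$ is a multiple of $m$, then $\vP[i,:]=\vP[i-1,:]\vL$ and $\vQ[:,j-1]=\vR\vQ[:,j]$. Therefore
\[
\vT[i,j]-\vT[i-1,j-1]=\vP[i-1,:]\,(\vL\vA-\vA\vR)\,\vQ[:,j].
\]
So $\vT-\vS\vT\vS^T-(\vS\vP\vG)(\vH^T\vQ)$ vanishes outside $2r$ known rows and $2r$ known columns. These rows and columns, as well as $\vP\vG$ and $\vH^T\vQ$, are obtained from $O(r)$ products with $\vT,\vT^T,\vP$ and $\vQ^T$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose first that $\F$ contains a set $\Sigma$ with $|\Sigma|\ge4N$ that is large enough for Theorem~\ref{thm:toeplitz}. One attempt consists of three steps.
\begin{enumerate}
\item Draw $\vP$ and $\vQ$, and compute $\vT^-$ by Lemma~\ref{lmm:toeplitz} and Theorem~\ref{thm:toeplitz}.
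\item Compute $\vG'=\vQ\vT^-\vP\vG$ and $\vH'=(\vQ\vT^-\vP)^T\vH$.
\item Accept if $\vA\vG'=\vG$ and $\vA^T\vH'=\vH$.
\end{enumerate}
An attempt costs $O(r^2t^2\cM(N)\log N)$ operations. With probability at least $1/4$, both $\vP$ and $\vQ$ have rank $N$ and $\vT\vT^-\vT=\vT$. In that case we can cancel $\vP\vA$ on the left of this equation and $\vQ$ on the right. This leaves $\vQ\vT^-\vP\vA=\vI$, so the attempt is accepted. The expected number of attempts is therefore constant.

After any accepted attempt, $\vG'=\vA^{-1}\vG$ and $\vH'=\vA^{-T}\vH$. Multiplying~\eqref{eq:disp} by $\vA^{-1}$ on both sides gives
\[
\vR\vA^{-1}-\vA^{-1}\vL=-\vG'\vH'^T.
\]
Part (i), with $\vL$ and $\vR$ exchanged, now applies to $\vA^{-1}$.

\emph{Small fields.} If $\F$ is too small, run the attempts over an extension of degree $e=O(\log N)$, which can be constructed in an expected $(\log N)^{O(1)}$ operations~\cite[Chapter~14]{GG}. The pre-processing of the operators stays over $\F$. A query in Theorem~\ref{thm:core}, or its transpose, takes $O(t^2)$ batches of size $N$ per level. So an attempt takes $O(r^2t^2\log N)$ batches. By Kronecker substitution, a batch over the extension costs
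\[O(\cM(eN)+e^2N)=O(\cM(N)\log N)\]
operations in $\F$. This accounts for the second logarithm in the theorem. An accepted pair equals $(\vA^{-1}\vG,\vA^{-T}\vH)$, so it has entries in $\F$.
\end{proof}

\section{Recurrence Width}\label{sec:width}

We now prove Theorem~\ref{thm:width}. The matrix $\vA$ is lower triangular, since $\deg a_i\le i$ for all $i$. By appending rows $a_i=Xa_{i-1}$ we may assume that $N=nt$. This preserves invertibility, and the original matrix and its inverse are leading blocks of the new ones. By (F3), it suffices to give linear circuits for $\vA^T$ and $\vA^{-T}$.

\subsection{Pre-processing and multiplication}

Let $\vu_k=(a_{kt},\dots,a_{kt+t-1})^T$. The recurrence expresses $\vu_{k+1}$ in terms of $\vu_k$ through a unit lower triangular system. Solving it gives $\vu_{k+1}=\vT_k\vu_k$. Put $\vT_{[k:\ell]}=\vT_{\ell-1}\cdots\vT_k$, with $\vT_{[k:k]}=\vI$.

A step of the recurrence that lowers the index by $j$ contributes degree at most $j$. So the $(i,i')$ entry of $\vT_{[k:\ell]}$ has degree at most $(\ell-k)t+i-i'$, and in particular
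\begin{equation}\label{eq:deg}
\deg\vT_{[k:\ell]}<(\ell-k+1)t.
\end{equation}
Thus $\vT_k$ can be computed modulo $X^{2t}$, in $O(t^\omega\cM(t))$ operations by (F2). Build the halving tree on $[0,n)$, and compute $\vT_{[k:\ell]}$ for each node $[k,\ell)$ with $\ell<n$ from the leaves up. The total cost is $O(t^\omega\cM(N)\log N)$.

Cut $\vx\in\F^N$ into blocks $\vx_0,\dots,\vx_{n-1}$ of length $t$. For a node $[k,\ell)$, put $\nu=(\ell-k)t$ and $\vw_{k,\ell}=\sum_{k\le j<\ell}\vx_j^T\vT_{[k:j]}$. This row vector has degree less than $\nu$. If the node splits at $m$, then
\begin{equation}\label{eq:horner}
\sum_{kt\le i<\ell t}\vx[i]\,a_i=\vw_{k,\ell}\vu_k,\qquad \vw_{k,\ell}=\vw_{k,m}+\vw_{m,\ell}\vT_{[k:m]}.
\end{equation}
The second equation costs $O(t^2\cM(\nu))$ per node. So we obtain $\vw_{0,n}\vu_0$, whose coefficient vector is $\vA^T\vx$, in $O(t^2\cM(N)\log N)$ operations.

\subsection{Solver}

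To solve $\vA^T\vx=\vy$ we run the same recursion, right child first. A call at $[k,\ell)$ receives target coefficients for the degrees in $[kt,\ell t)$. It also receives the coefficients of $\vu_k$ of degree greater than $kt-\nu$, of which there are $O(\nu)$ per entry. It returns the blocks $\vx_k,\dots,\vx_{\ell-1}$ for which $\vw_{k,\ell}\vu_k$ matches the target, together with $\vw_{k,\ell}$. The root call receives $\vy$ and $\vu_0$.

At a leaf this is a nonsingular $t\times t$ triangular system, solved in $O(t^2)$ operations. At an inner node there are four steps.
\begin{enumerate}
\item Compute the coefficients of $\vu_m=\vT_{[k:m]}\vu_k$ of degree greater than $mt-(\ell-m)t$. By~\eqref{eq:deg}, they involve only coefficients of $\vu_k$ of degree greater than $kt-(\ell-m+1)t\ge kt-\nu$.
\item Recurse on $[m,\ell)$ with the upper part of the target. The rows $a_i$ with $i<mt$ do not affect these degrees.
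\item Compute $\vz=\vw_{m,\ell}\vT_{[k:m]}$, and subtract from the target the coefficients of $\vz\vu_k$ in the degrees $[kt,mt)$. They are available because $\deg\vz<\nu$.
\item Recurse on $[k,m)$ with the updated lower part of the target, and set $\vw_{k,\ell}=\vw_{k,m}+\vz$.
\end{enumerate}
Correctness follows from~\eqref{eq:horner}. Apart from the recursive calls, a node costs $O(t^2\cM(\nu))$, and all steps are linear in $\vy$. The total is $O(t^2\cM(N)\log N)$, which completes the proof of Theorem~\ref{thm:width}.\qed

\begin{thebibliography}{99}\small
\bibitem{BA} R.~Bitmead and B.~Anderson. Asymptotically fast solution of Toeplitz and related systems of linear equations. \emph{Linear Algebra Appl.} 34, 1980.
\bibitem{BJMS} A.~Bostan, C.-P.~Jeannerod, C.~Mouilleron and \'E.~Schost. On matrices with displacement structure: generalized operators and faster algorithms. \emph{SIAM J. Matrix Anal. Appl.} 38, 2017.
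\bibitem{BLS} A.~Bostan, G.~Lecerf and \'E.~Schost. Tellegen's principle into practice. \emph{ISSAC}, 2003.
\bibitem{BSS} A.~Bostan, B.~Salvy and \'E.~Schost. Fast conversion algorithms for orthogonal polynomials. \emph{Linear Algebra Appl.} 432, 2010.
\bibitem{DGPRR} C.~De Sa, A.~Gu, R.~Puttagunta, C.~R\'e and A.~Rudra. A two-pronged progress in structured dense matrix vector multiplication. \emph{SODA}, 2018. arXiv:1611.01569.
\bibitem{dSB} E.~de Souza and S.~Bhattacharyya. Controllability, observability and the solution of $AX-XB=C$. \emph{Linear Algebra Appl.} 39, 1981.
\bibitem{DHR} J.~Driscoll, D.~Healy and D.~Rockmore. Fast discrete polynomial transforms with applications to data analysis for distance transitive graphs. \emph{SIAM J. Comput.} 26, 1997.
\bibitem{EGGSV} W.~Eberly, M.~Giesbrecht, P.~Giorgi, A.~Storjohann and G.~Villard. Faster inversion and other black box matrix computations using efficient block projections. \emph{ISSAC}, 2007.
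\bibitem{EG} Y.~Eidelman and I.~Gohberg. On a new class of structured matrices. \emph{Integral Equations Operator Theory} 34, 1999.
\bibitem{GG} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}, 3rd edition. Cambridge University Press, 2013.
\bibitem{Jam} A.~Jameson. Solution of the equation $AX+XB=C$ by inversion of an $M\times M$ or $N\times N$ matrix. \emph{SIAM J. Appl. Math.} 16, 1968.
\bibitem{JM} C.-P.~Jeannerod and C.~Mouilleron. Computing specified generators of structured matrix inverses. \emph{ISSAC}, 2010.
\bibitem{KKM} T.~Kailath, S.-Y.~Kung and M.~Morf. Displacement ranks of matrices and linear equations. \emph{J. Math. Anal. Appl.} 68, 1979.
\bibitem{K94} E.~Kaltofen. Asymptotically fast solution of Toeplitz-like singular linear systems. \emph{ISSAC}, 1994.
\bibitem{K95} E.~Kaltofen. Analysis of Coppersmith's block Wiedemann algorithm for the parallel solution of sparse linear systems. \emph{Math. Comp.} 64, 1995.
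\bibitem{KN} S.~Khichane and V.~Neiger. Matrices with displacement structure: a deterministic approach for linear systems and nullspace bases. arXiv:2603.02425, 2026.
\bibitem{MR} P.-G.~Martinsson and V.~Rokhlin. A fast direct solver for boundary integral equations in two dimensions. \emph{J. Comput. Phys.} 205, 2005.
\bibitem{Morf} M.~Morf. Doubling algorithms for Toeplitz and related equations. \emph{ICASSP}, 1980.
\bibitem{OS} V.~Olshevsky and A.~Shokrollahi. Matrix-vector product for confluent Cauchy-like matrices with application to confluent rational interpolation. \emph{STOC}, 2000.
\bibitem{Pan90} V.~Pan. On computations with dense structured matrices. \emph{Math. Comp.} 55, 1990.
\bibitem{Pan} V.~Pan. \emph{Structured Matrices and Polynomials: Unified Superfast Algorithms}. Birkh\"auser, 2001.
\bibitem{Str} V.~Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.} 13, 1969.
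\bibitem{TGDRR} A.~Thomas, A.~Gu, T.~Dao, A.~Rudra and C.~R\'e. Learning compressed transforms with low displacement rank. \emph{NeurIPS}, 2018.
\bibitem{XCGL} J.~Xia, S.~Chandrasekaran, M.~Gu and X.~S.~Li. Fast algorithms for hierarchically semiseparable matrices. \emph{Numer. Linear Algebra Appl.} 17, 2010.
\end{thebibliography}

\appendix
\section{Related Work and Known Results}\label{sec:related}

The closest work is~\cite{DGPRR}. The reduction of multiplication to resolvents, the Woodbury recursion for them, and the use of transposition all appear there. Thomas et al.~\cite{TGDRR} simplified that multiplication algorithm for subdiagonal operators. Quasiseparable matrices are due to Eidelman and Gohberg~\cite{EG}. Lemma~\ref{lmm:bases} builds the nested bases of a hierarchically semiseparable representation~\cite{XCGL}, and merging small summaries of intervals is familiar from numerical direct solvers~\cite{MR}. Lemma~\ref{lmm:formula} is a version of the classical polynomial solution of the Sylvester equation~\cite{Jam,dSB}. Related formulas for companion operators appear in~\cite{BJMS}.

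Transforming one displacement structure into another by structured multipliers is Pan's idea~\cite{Pan90}. Block Krylov projections onto Toeplitz or Hankel form come from black box linear algebra~\cite{K95,EGGSV}. Section~\ref{sec:inverse} combines the two, using the invertibility of $\vA$ to bound the number of Krylov sequences. For triangular operators and matrices with nonzero leading minors, the inversion in~\cite{DGPRR} is the deterministic algorithm of Jeannerod and Mouilleron~\cite{JM}, which takes a multiplication routine as a subroutine. Khichane and Neiger~\cite{KN} recently gave deterministic solvers for the classical operators. We do not know how to remove the random vectors from Section~\ref{sec:inverse} within the same bounds.

The product tree in Section~\ref{sec:width} is the one used for orthogonal polynomials in~\cite{BSS} and for general width in~\cite{DGPRR}. The solver keeps only leading coefficients, as in~\cite[Section~7.1]{DGPRR}. It saves a logarithm by returning the cofactors $\vw_{k,\ell}$, in the manner of the half-GCD algorithm.

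\subsection{Known Results}\label{sec:known}

\begin{enumerate}
\item[(F1)] Multiplication and inversion of units in $\F[X]/(X^n)$, and division with remainder in degree $O(n)$, cost $O(\cM(n))$. An inverse modulo a polynomial of degree $n$ costs $O(\cM(n)\log n)$~\cite[Chapters~9 and~11]{GG}.
\item[(F2)] Consider a $t\times t$ matrix over a commutative $\F$-algebra whose leading principal minors are units. Its inverse and determinant can be computed in $O(t^\omega)$ ring operations by recursive block elimination~\cite{Str}. The hypothesis passes to the leading block and to its Schur complement, so no pivoting occurs.
\item[(F3)] A linear circuit uses only additions and multiplications by constants. If one of size $s$ computes a linear map with $O(N)$ inputs and outputs, then reversing its edges gives a circuit of size $O(s+N)$ for the transposed map. Multiplication by a fixed polynomial and reduction modulo a fixed polynomial, in degree $O(n)$, are linear circuits of size $O(\cM(n))$. Their transposes can again be computed with $O(1)$ polynomial multiplications~\cite{BLS}.
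\end{enumerate}

\end{document}
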